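\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\peff}{p_{\rm eff}}

\title{One Spectral Line of a Rational Orbit Determines\\ a Horndeski Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what the gravitational waves from a rational orbit $(z,w,v)$ determine about a static, spherically symmetric Horndeski black hole. In the square-root model, we prove that the hair parameter $\peff$ moves every rational orbit outward at fixed eccentricity, but that a Schwarzschild black hole of suitable mass always reproduces all the line frequencies. We remove this degeneracy using the linearized odd-parity field equations, with no quadrupole or weak-field approximation. The frequency of any one line, together with the ratios of its multipole powers, uniquely determines the mass, $\peff$ and the orbit. The Lagrangian need not be known: for analytic, asymptotically flat backgrounds in theories with arbitrary $G_2(X)$ and $G_4(X)$, one line determines the entire exterior metric. In general Horndeski gravity, one line from each of two orbits suffices. For the square-root model we also give an explicit inversion, and show that finitely many multipoles determine the parameters with H\"older stability on compact sets.
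\end{abstract}

\section{Introduction}\label{sec:intro}

Since the first detection of a binary merger~\cite{LIGO}, gravitational waves have given direct access to the geometry near black holes. Extreme-mass-ratio systems are particularly clean sources, because the small body follows a geodesic of the central object for many cycles. Closed geodesics organize this motion. They carry the rational labels $(z,w,v)$ of Levin and Perez-Giz~\cite{LPG}, and have been charted in detail for the Schwarzschild and Reissner--Nordstr\"om metrics~\cite{Misra,Lim}.

Gao, Zhu, Lin and Liu~\cite{Gao} recently applied this scheme to the square-root Horndeski black hole of Ref.~\cite{BCL}. For three values of the hair parameter $\peff$ and six labels, they found numerically that increasing $\peff$ enlarges the orbits and lowers the frequencies of a quadrupole waveform. They proposed the effect as a probe of deviations from general relativity, and noted that a consistent treatment needs the Horndeski perturbation equations. A change of waveform at fixed mass, however, does not show that a parameter can be recovered. Huang et al.~\cite{Huang} demonstrated this for periodic Kerr orbits, whose quadrupole signals they fitted closely with Schwarzschild templates.

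The classical uniqueness result is due to Ryan~\cite{Ryan} and was extended by Li and Lovelace~\cite{Li}. It recovers a stationary axisymmetric geometry from a nearly circular, nearly equatorial inspiral. It therefore uses a continuum of orbits, and it assumes the vacuum Einstein equations. Drasco~\cite{Drasco} studied the spectra of individual Kerr orbits. In inverse scattering, partial waves of one energy are known to determine the parameters of a de Sitter--Reissner--Nordstr\"om black hole~\cite{DN}, but there the incident wave is prescribed. To our knowledge, no earlier result recovers an unknown black-hole metric from the gravitational radiation of a single unknown orbit.

We prove such a result here. Our starting point is the odd-parity (axial) action of Kobayashi, Motohashi and Suyama~\cite{KMS}. A sourced axial equation for hairy black holes was derived in an effective theory by Kuntz, Penco and Piazza~\cite{Kuntz}, and the axial effective metric of the square-root solution was obtained by Langlois, Noui and Roussille~\cite{LNR}. Our contribution is the inversion. It exploits a property of rational orbits: infinitely many azimuthal numbers radiate at the same frequency. At fixed $\ell$ these modes obey the same radial equation, so the propagation to infinity cancels from their power ratios. At large $\ell$ the ratios encode the geometry at apastron to all orders.

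Section~\ref{sec:bg} specifies the backgrounds. Section~\ref{sec:orb} treats the outward shift and the frequency degeneracy. Section~\ref{sec:gw} derives the radiation, and Sec.~\ref{sec:large} analyzes its high multipoles. Section~\ref{sec:rec} contains the uniqueness theorem, the explicit inversion and the stability estimate. Section~\ref{sec:sum} collects the conclusions and limitations. We set $G=c=1$. The two masses are $m$ and $m'$, and the azimuthal number is called $k$.

\section{Horndeski Black Hole Backgrounds}\label{sec:bg}

Consider a solution of a Horndeski theory with coupling functions $G_i(\phi,X)$, of the form
\begin{equation}
ds^2=-A(r)dt^2+\frac{dr^2}{B(r)}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad
\phi=\phi(r),
\end{equation}
so that $X=-B(\partial_r\phi)^2/2$. Axial perturbations depend on the theory only through three functions~\cite{KMS}. We normalize them to equal one in general relativity:
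\begin{align}
\cF&=16\pi\Big[G_4+\tfrac12B\,\partial_r\phi\,\partial_rX\,G_{5X}-XG_{5\phi}\Big],\nonumber\\
\cG&=16\pi\Big[G_4-2XG_{4X}+X\Big(\frac{\partial_rA}{2A}B\,\partial_r\phi\,G_{5X}+G_{5\phi}\Big)\Big],\label{FGH}\\
\cH&=16\pi\Big[G_4-2XG_{4X}+X\Big(\frac{B\,\partial_r\phi}{r}G_{5X}+G_{5\phi}\Big)\Big].\nonumber
\end{align}
We call the background \emph{admissible} if the five functions $A,B,\cF,\cG,\cH$ have the following properties.
\begin{itemize}
\item They are real analytic and positive for $r>r_+>0$. Positivity of $\cF,\cG,\cH$ is the condition for the absence of axial ghost and gradient instabilities~\cite{KMS}.
\item They are smooth up to $r_+$, where $A$ and $B$ have simple zeros and $\cF,\cG,\cH$ remain positive.
\item They are smooth functions of $1/r$ at infinity, with limit $1$.
\end{itemize}
We define two functions $n,R>0$ and two radial coordinates $x,y$ by
\begin{equation}
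n^2=\frac{r^2\cH}{A\cG},\qquad R^2=r^2\sqrt{\cF\cG},\qquad
\frac{dx}{dr}=\sqrt{\frac{\cF}{\cG AB}},\qquad
y=\int_{r_+}^r\sqrt{\frac{\cF}{\cH B}}\,\frac{dr}{r}.\label{nR}
\end{equation}
Then $dx=n\,dy$, and $y$ is an analytic coordinate with range $(0,\infty)$. The function $n$ diverges as $y\to0$, while $n/r$ and $R/r$ tend to $1$ at infinity.

An important subclass consists of the shift- and reflection-symmetric theories, with $G_2=G_2(X)$, $G_4=G_4(X)$ and $G_3=G_5=0$. By a hairy solution of such a theory we mean one with $X<0$ in the exterior and vanishing shift current. Equation~\eqref{FGH} and the background equations, given as Eqs.~(5.4) and (5.5) of Ref.~\cite{MTT}, then yield
\begin{equation}
\cG=\cH,\qquad A=\cH^2B,\qquad \partial_r(rA)=\cG\,(\cF+8\pi r^2G_2).\label{refl}
\end{equation}

The square-root model~\cite{BCL,Gao} belongs to this subclass. It has $G_2=\eta X$ and $G_4=1/(16\pi)+\beta\sqrt{-X}$, and its black hole has $\sqrt{-X}=\beta/(\eta r^2)$. With $\peff=\beta^2/\eta$ and $P=8\pi\peff$,
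\begin{equation}
A=B=f=1-\frac{2m}{r}-\frac{P}{r^2},\qquad \cF=1+\frac{2P}{r^2},\qquad \cG=\cH=1.\label{BCL}
\end{equation}
We take $m>0$. The horizon $r_+=m+\sqrt{m^2+P}$ exists for $P\ge-m^2$. Since $\cF(r_+)=3-4m/r_+$, the solution is admissible exactly when $P>-8m^2/9$. This range contains the values $P/m^2=0,\pm1/2$ used in Ref.~\cite{Gao}.

\section{Timelike Geodesics and Rational Orbits}\label{sec:orb}

An equatorial geodesic with specific energy $E>0$ and angular momentum $L>0$ satisfies
\begin{equation}
\frac{d\varphi}{dt}=\frac LE\,W,\qquad
\Big(\frac{dx}{dt}\Big)^2=U\equiv\frac{\cF}{\cG}\,\frac{E^2-A-L^2W}{E^2},\qquad W\equiv\frac{A}{r^2}.\label{geo}
\end{equation}
Throughout, an \emph{orbit} is a geodesic oscillating between two simple turning points $r_+<r_p<r_a$. One radial period takes coordinate time $T_r$ and advances the azimuth by $\Delta\varphi_r=2\pi(1+q)$. The orbit is rational if $q=w+v/z$ with integers $z\ge1$, $w$, $v$ and $\gcd(v,z)=1$.

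A mode of azimuthal number $k$ is driven by $e^{-ik\varphi(t)}$ times a $T_r$-periodic source. Its frequencies therefore obey $\omega T_r-k\Delta\varphi_r\in2\pi\mathbb Z$. For a rational orbit this means
\begin{equation}
\omega=\frac{2\pi j}{zT_r},\qquad j\in\mathbb Z,\qquad kv\equiv j \pmod z.\label{lines}
\end{equation}
We call each such $\omega\ne0$ a \emph{line}, and say that these $k$ \emph{feed} it. They form a full residue class modulo $z$.

For the square-root model, write $r_p=\lambda/(1+e)$ and $r_a=\lambda/(1-e)$ with $0<e<1$. Set $u=\lambda/r$, $\alpha=m/\lambda$ and $\gamma=P/\lambda^2$. The radial equation becomes
\[
(du/d\varphi)^2={\rm const}-u^2+(2\alpha u+\gamma u^2)(u^2+\lambda^2/L^2).
\]
The zeros at $u=1\pm e$ fix $\lambda^2/L^2=[1-\alpha(3+e^2)-2\gamma(1+e^2)]/(\alpha+\gamma)$. Dividing them out gives $(du/d\varphi)^2=[e^2-(u-1)^2]D$, where
\begin{equation}
D=\frac{\alpha-(1-e^2)\gamma^2}{\alpha+\gamma}-(2\alpha+\gamma u)(2+u),\qquad
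1+q=\frac1\pi\int_0^\pi\frac{d\xi}{\sqrt{D(1+e\cos\xi)}}.\label{D}
\end{equation}

\begin{proposition}\label{prop:orb}
Let $P\ge-m^2$.

(a) Every orbit has $q>0$, $\partial q/\partial P>0$ and $\partial q/\partial\lambda<0$, where $q=q(m,P,\lambda,e)$. Hence $r_p$ and $r_a$ increase strictly with $\peff$ along any family with fixed $m$, $e$ and $(z,w,v)$.

(b) For every rational orbit there is a Schwarzschild black hole with an orbit of the same label, the same eccentricity and exactly the same lines.
\end{proposition}

\begin{proof}
At periastron the potential $f+L^2f/r^2$ decreases with $r$, whereas $f$ increases. Thus $\partial_r(f/r^2)<0$ there, which gives $0<r_p^2-3mr_p-2P\le(r_p-m)(r_p-2m)$. It follows that $r_p>2m$, so $\alpha u<1/2$ on the orbit and in particular $\alpha<1/2$. Also $\gamma\ge-\alpha^2$.

If $\gamma<0$, the condition $D(1)>0$ implies $3\alpha(1-\alpha)(2-\alpha)<1$. The left side is concave on $[0,1]$ and exceeds $1$ at $\alpha=2/7$ and at $\alpha=1/2$. Hence $\alpha<2/7$ in this case.

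Differentiation at fixed $u$ gives
\begin{align*}
\lambda^2\partial_PD&=-\frac{\alpha+(1-e^2)\gamma(2\alpha+\gamma)}{(\alpha+\gamma)^2}-u(2+u),\\
\lambda\,\partial_\lambda D&=\frac{\alpha\gamma+(1-e^2)\gamma^2(3\alpha+2\gamma)}{(\alpha+\gamma)^2}+2(\alpha+\gamma u)(2+u).
\end{align*}
The first line is negative, because its numerator is at least $\alpha-2\alpha^3$. For $\gamma\ge0$ the second line is positive and $D<1$. For $\gamma<0$ its first term is at least $-\alpha/(1-\alpha)^2>-2\alpha$ and its second exceeds $2\alpha$, while $D<(1-\alpha)^{-1}-3\alpha<1$. Part (a) now follows from Eq.~\eqref{D}.

For $P=0$ and fixed $e$, Eq.~\eqref{D} shows that $q$ runs continuously from $0$ to $\infty$ as $\alpha$ runs from $0$ to $1/(6+2e)$. Choose $\alpha$ to match $q$. Rescaling the mass at fixed $\alpha$ then matches $T_r$, and with it all the lines~\eqref{lines}.
\end{proof}

The outward shift is therefore universal, but the frequencies of one orbit cannot reveal the hair when the mass is unknown. The information must come from the line strengths.

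\section{Axial Gravitational Waves from Rational Orbits}\label{sec:gw}

We treat the secondary as a minimally coupled point mass and work to first order in $m'$. Axial modes then decouple from the even-parity modes and from the scalar perturbation. For $\ell\ge2$, in Regge--Wheeler gauge, put
\[
(h_{b\theta},h_{b\varphi})=r^2\sum_{\ell k}a_b^{\ell k}(t,x)
\Big(-\frac{\partial_\varphi Y_{\ell k}}{\sin\theta},\ \sin\theta\,\partial_\theta Y_{\ell k}\Big),\qquad b=t,x.
\]
The quadratic action is given by Eqs.~(13)--(16) of Ref.~\cite{KMS}. We substitute $h_0=r^2a_t$ and $h_1=r^2a_x\,dx/dr$, integrate once by parts and use unit-normalized harmonics. With $\nu^2=(\ell-1)(\ell+2)$, it becomes
\begin{equation}
S_2=\sum_{\ell k}\frac{\ell(\ell+1)}{32\pi}\int dt\,dx\,R^2
\Big[n^2|\partial_ta_x-\partial_xa_t|^2+\nu^2\big(|a_t|^2-|a_x|^2\big)\Big].\label{S2}
\end{equation}
The gauge is completely fixed, so no independent equation is lost by imposing it in the action~\cite{MST}. Since $r^2u^\varphi=L$ for the four-velocity $u^\mu$, the particle contributes
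\begin{equation}
\frac{m'}2\int h_{\mu\nu}u^\mu u^\nu d\tau
=m'L\sum_{\ell k}c_{\ell k}\int e^{ik\varphi}(a_t\,dt+a_x\,dx),\qquad
c_{\ell k}=\partial_\theta Y_{\ell k}\big(\tfrac\pi2,0\big).
\end{equation}
The real number $c_{\ell k}$ is nonzero exactly when $\ell+k$ is odd.

In terms of the gauge-invariant variable $\chi=R^2n^2(\partial_ta_x-\partial_xa_t)$, the field equations are
\begin{gather}
\nu^2R^2a_t=-\partial_x\chi-J^t,\qquad \nu^2R^2a_x=-\partial_t\chi+J^x,\\
(J^t,J^x)=\frac{16\pi m'Lc_{\ell k}}{\ell(\ell+1)}\,e^{-ik\varphi(t)}
\Big(1,\frac{dx}{dt}\Big)\,\delta\big(x-x(t)\big).
\end{gather}
Inserting them into the definition of $\chi$ gives
\begin{equation}
\partial_x\Big(\frac{\partial_x\chi}{R^2}\Big)-\frac{\partial_t^2\chi}{R^2}-\frac{\nu^2\chi}{R^2n^2}
=-\partial_x\Big(\frac{J^t}{R^2}\Big)-\partial_t\Big(\frac{J^x}{R^2}\Big).\label{master}
\end{equation}
For time dependence $e^{-i\omega t}$, the homogeneous equation is
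\begin{equation}
\partial_x(R^{-2}\partial_x\chi)=R^{-2}(\nu^2/n^2-\omega^2)\chi.\label{hom}
\end{equation}
Let $\chi_{\rm in}\sim Re^{-i\omega x}$ at the horizon and $\chi_{\rm up}\sim Re^{i\omega x}$ at infinity. The conserved current ${\rm Im}(R^{-2}\bar\chi\,\partial_x\chi)$ has opposite signs for the two solutions. Their constant Wronskian $\mathcal W_\ell=R^{-2}(\chi_{\rm in}\partial_x\chi_{\rm up}-\chi_{\rm up}\partial_x\chi_{\rm in})$ is therefore nonzero.

We solve Eq.~\eqref{master} with the Green function built from this pair and integrate the source by parts. For $k$ feeding the line $\omega$, the field outside the orbit is $Z_{\ell k}\chi_{\rm up}e^{-i\omega t}$, where
\begin{equation}
Z_{\ell k}=\frac{16\pi m'Lc_{\ell k}}{\ell(\ell+1)T_r\mathcal W_\ell}\,I_{\ell k},\qquad
I_{\ell k}=\int\frac{e^{i\omega t-ik\varphi}}{R^2}
\big(\partial_x\chi_{\rm in}\,dt+i\omega\chi_{\rm in}\,dx\big).\label{I}
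\end{equation}
The integral runs along one radial period. The energy current of the action~\eqref{S2} is $-\ell(\ell+1)\,{\rm Re}(\bar\chi\,\partial_ta_t)/(16\pi)$ per mode, so the power carried to infinity is
\begin{equation}
\cP_{\ell k}=\frac{\ell(\ell+1)}{16\pi\nu^2}\,\omega^2|Z_{\ell k}|^2.\label{power}
\end{equation}
As a check, take slow circular motion with angular velocity $\Omega$ in flat space, for which $\chi_{\rm in}\propto r^2j_\ell(\omega r)$. Equations~\eqref{I} and~\eqref{power} give $\cP_{2,1}+\cP_{2,-1}=\frac8{45}m'^2r^6\Omega^8$, the known current-quadrupole luminosity~\cite{Poisson}.

Now let $k$ and $k_0$ feed the same line, with $\ell+k$ and $\ell+k_0$ odd. Then
\begin{equation}
\frac{\cP_{\ell k}}{\cP_{\ell k_0}}=\frac{c_{\ell k}^2}{c_{\ell k_0}^2}\,
\Big|\frac{I_{\ell k}}{I_{\ell k_0}}\Big|^2.\label{ratio}
\end{equation}
These ratios are independent of $m'$, the distance, the initial orbital phases and $\mathcal W_\ell$. Together with $\omega$, they are the data of our inverse problem.

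\section{High Multipoles of a Spectral Line}\label{sec:large}

Fix a line $\omega$ and let $\epsilon=1/\nu\to0$. Write $y_p$ and $y_a$ for the values of $y$ at the turning points, and put $\Xi=R\sqrt n$.

\begin{lemma}\label{lem:wkb}
There are constants $C_\nu\ne0$ and smooth real functions $b_i$ such that, uniformly on $[y_p,y_a]$ and to all orders,
\begin{equation}
\chi_{\rm in}\sim C_\nu\,\Xi(y)\,e^{\nu(y-y_a)}\Big[1+\sum_{i\ge1}b_i(y)\epsilon^i\Big].\label{wkb}
\end{equation}
The expansion may be differentiated once with respect to $y$.
\end{lemma}

\begin{proof}
Fix $0<y_0<y_p$. We first show that $|\chi_{\rm in}|$ is increasing at $y_0$ for large $\nu$. The function $\psi=\chi/R$ obeys
\[
\partial_x^2\psi+\omega^2\psi=V\psi,\qquad V=\nu^2n^{-2}+R\,\partial_x^2R^{-1}.
\]
By admissibility, there are $\kappa>0$ and a choice of the origin of $x$ such that $n^{-2}=\kappa^2e^{2\kappa x}[1+O(e^{2\kappa x})]$ and $R\,\partial_x^2R^{-1}=O(e^{2\kappa x})$ as $x\to-\infty$. In the variable $\hat x=x+\kappa^{-1}\ln\nu$, the potential therefore tends to $\kappa^2e^{2\kappa\hat x}$ in $L^1(-\infty,\hat x_0)$ for every $\hat x_0$.

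Up to a constant, the ingoing solution solves the Volterra equation
\[
\psi(\hat x)=e^{-i\omega\hat x}+\int_{-\infty}^{\hat x}\frac{\sin\omega(\hat x-\xi)}{\omega}\,V(\xi)\psi(\xi)\,d\xi.
\]
By Gr\"onwall's inequality it converges, with its derivative, to the solution for the limiting potential. That solution is a multiple of the modified Bessel function of the first kind, of order $-i\omega/\kappa$ and argument $e^{\kappa\hat x}$. Its logarithmic derivative is asymptotic to $\kappa e^{\kappa\hat x}$ as $\hat x\to\infty$.

Choose $\hat x_0$ so large that this logarithmic derivative has positive real part and $\kappa e^{\kappa\hat x_0}>2|\omega|$. Since $\partial_x\ln R\to0$ at the horizon, ${\rm Re}(R^{-2}\bar\chi_{\rm in}\partial_x\chi_{\rm in})$ is positive at $\hat x_0$ for large $\nu$. From that point to $y_0$ we have $\nu^2/n^2>\omega^2$, and Eq.~\eqref{hom} gives
\[
\partial_x\,{\rm Re}(R^{-2}\bar\chi\,\partial_x\chi)
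=R^{-2}\big[|\partial_x\chi|^2+(\nu^2/n^2-\omega^2)|\chi|^2\big]\ge0.
\]
Hence ${\rm Re}(\bar\chi_{\rm in}\partial_y\chi_{\rm in})>0$ at $y_0$.

On $[y_0,y_a]$ the function $\Psi=\chi/\Xi$ obeys $\partial_y^2\Psi=(\nu^2-\omega^2n^2+\Xi\,\partial_y^2\Xi^{-1})\Psi$, whose coefficients are smooth and real. The Liouville--Green theorem~\cite[Ch.~10]{Olver} supplies real solutions $\Psi_\pm=e^{\pm\nu(y-y_0)}[1+O(\epsilon)]$ with complete, uniform, differentiable expansions in $\epsilon$. Write $\chi_{\rm in}/\Xi=d_+\Psi_++d_-\Psi_-$. The inequality at $y_0$ reads
\[
\nu\big(|d_+|^2-|d_-|^2\big)+O\big(|d_+|^2+|d_-|^2\big)>0.
\]
Thus $|d_-|\le2|d_+|$ for large $\nu$. On $[y_p,y_a]$ the second term is then smaller than the first by a factor $O(e^{-2\nu(y_p-y_0)})$.
\end{proof}

Parametrize the orbit by $\varphi\in[-\Delta\varphi_r/2,\Delta\varphi_r/2]$, with $t=\varphi=0$ at apastron. From now on a prime on a function denotes $d/d\varphi$. The function $Y(\varphi)=y(\varphi)-y_a$ is even. Its only maximum is at $\varphi=0$, and $s\equiv-Y''(0)>0$ because the turning point is simple. Lemma~\ref{lem:wkb} turns Eq.~\eqref{I} into
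\begin{equation}
I_{\ell k}=\nu C_\nu\int e^{Y/\epsilon}g(\varphi,\epsilon)e^{-ik\varphi}d\varphi.\label{lap}
\end{equation}
The function $g$ does not depend on $k$ and has a uniform expansion
\begin{equation}
g\sim\sum_{i\ge0}g_i(\varphi)\epsilon^i
=e^{i\omega t}\frac{t'}{\Xi}\Big[1+\epsilon\Big(b_1+\partial_y\ln\Xi+i\omega\frac{n^2Y'}{t'}\Big)+\cdots\Big].\label{g}
\end{equation}
Since $g_0(0)\ne0$, Laplace's method shows that $I_{\ell k}\ne0$ for each fixed $k$ and all large $\ell$. The ratios~\eqref{ratio} are therefore defined for large $\ell$.

Let $\cS$ be the formal Taylor series in $(\varphi,\epsilon)$ of $Y'+\epsilon g'/g$. Explicitly,
\begin{equation}
\cS=Y'+\epsilon\Big[\Big(\ln\frac{t'}{\Xi}\Big)'+i\omega t'\Big]
+\epsilon^2\Big[(b_1+\partial_y\ln\Xi)'+i\omega\Big(\frac{n^2Y'}{t'}\Big)'\Big]+\cdots.\label{S}
\end{equation}

A \emph{system} is an admissible background together with a rational orbit. Its multipoles are referred to its own orbital plane. We say that two systems \emph{share a line} if the following hold:
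\begin{itemize}
\item They have a common line $\omega$, fed in both by an infinite set $\mathcal K\ni k_0$ of integers of one parity.
\item For each $k\in\mathcal K$, their ratios $\cP_{\ell k}/\cP_{\ell k_0}$ agree for infinitely many $\ell$ with $\ell+k_0$ odd.
\end{itemize}
In particular, two systems share a line if their axial multipole powers at one line frequency are proportional. Their theories and their labels are not assumed to be equal. Quantities of the second system carry a tilde.

\begin{lemma}\label{lem:mom}
If two systems share a line, then $\cS=\tilde\cS$.
\end{lemma}

\begin{proof}
For a smooth function $h$, let $\langle h\rangle\in\mathbb C[[\epsilon]]$ be the Laplace expansion of
\[
\int h\,e^{Y/\epsilon}g\,d\varphi\Big/\int e^{Y/\epsilon}g\,d\varphi.
\]
It depends on $h$ only through its Taylor series at $0$, and $\langle\varphi^i\rangle=O(\epsilon^{i/2})$. Give $\varphi$ weight $1$ and $\epsilon$ weight $2$. Only finitely many weights contribute to each power of $\epsilon$, so the bracket extends linearly to $\mathbb C[[\varphi,\epsilon]]$. In the series
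\[
M(k)=\langle e^{-ik\varphi}\rangle=\sum_{l\ge0}\frac{(-ik)^l}{l!}\langle\varphi^l\rangle=1+O(\epsilon),
\]
the coefficient of each power of $\epsilon$ is a polynomial in $k$.

The series in Eq.~\eqref{wkb} is real, $Y$ is even and $t$ is odd. Therefore $g_i(-\varphi)=\overline{g_i(\varphi)}$ for all $i$, and $M(k)$ has real coefficients for real $k$. Consequently $|I_{\ell k}/I_{\ell k_0}|\sim M(k)/M(k_0)$ to all orders.

By uniqueness of asymptotic expansions, the hypothesis gives $M(k)/M(k_0)=\tilde M(k)/\tilde M(k_0)$ for $k\in\mathcal K$. At each order in $\epsilon$ this is a polynomial identity at infinitely many points, so it holds for all $k$. Setting $k=0$ gives $M(k_0)=\tilde M(k_0)$. Hence $M=\tilde M$, all moments agree, and the two systems define the same bracket.

Integration by parts gives the usual Schwinger--Dyson identity
\begin{equation}
\langle\epsilon h'+h\,\cS\rangle=0\qquad\text{for all }h\in\mathbb C[\varphi,\epsilon].\label{SD}
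\end{equation}
To obtain it, integrate $\epsilon(he^{Y/\epsilon}g)'$ with $g$ replaced by any truncation of its series. The endpoint terms are exponentially small. The same identity holds for $\tilde\cS$ with the same bracket. Thus $\Delta=\cS-\tilde\cS$ satisfies $\langle h\Delta\rangle=0$ for every polynomial $h$.

Suppose $\Delta\ne0$, and let $\Delta_d$ be its nonzero homogeneous part of lowest weight $d$. Take $h=\bar\Delta_d$, the polynomial with conjugated coefficients. The substitution $\varphi=\sqrt\epsilon\,\xi$ gives
\[
0=\langle\bar\Delta_d\Delta\rangle
=\epsilon^d\sqrt{\frac{s}{2\pi}}\int_{-\infty}^{\infty}|\Delta_d(\xi,1)|^2e^{-s\xi^2/2}d\xi+O(\epsilon^{d+1/2}).
\]
The integral is strictly positive, which is a contradiction.
\end{proof}

\section{Reconstruction of the Black Hole from One Line}\label{sec:rec}

We can now prove the main result.

\begin{theorem}\label{thm}
Suppose that two systems share a line.

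(a) They have the same $E$, $L$, $T_r$ and $q$, the same functions $n(y)$ and $R(y)$, and the same horizon value of $\cF/\cG$.

(b) If both backgrounds satisfy $A=\cH^2B$, or if both satisfy $\cF=\cG$, then they have the same $r_+$ and the same $A,B,\cF,\cG,\cH$ for all $r>r_+$. The orbits coincide up to a rotation and a time translation.

(c) The conclusion of (b) holds for arbitrary admissible backgrounds if they also carry a second pair of rational orbits that share a line and have a different value of $(E,L)$.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:mom}, the coefficients in Eq.~\eqref{S} have the same Taylor series for the two systems. We read them in order:
\begin{itemize}
\item Order $\epsilon^0$ gives $Y$, because $Y(0)=0$.
\item At order $\epsilon$, the imaginary part gives $t'$. The real part then gives $\Xi$ up to a constant factor.
\item At order $\epsilon^2$, the imaginary part gives $n^2Y'/t'$, which vanishes at $\varphi=0$. This gives $n$.
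\end{itemize}
All these functions are analytic, so they agree near $\varphi=0$.

For small $\varphi>0$ the function $Y$ is strictly monotone. Hence
\[
n,\qquad R\ \text{(up to a constant factor)},\qquad (L/E)W=1/t',\qquad U=(nY'/t')^2
\]
agree as functions of $y-y_a$ on an interval. By Eqs.~\eqref{nR} and~\eqref{geo}, they extend analytically to $y-y_a\in(-y_a,\infty)$. They therefore agree on the common part of the two domains. The function $n$ is finite inside its domain and diverges at the left end, so $y_a=\tilde y_a$.

As $y\to\infty$ we have $R/n\to1$, $U\to1-E^{-2}$ and $n^2W\to1$. These limits fix the constant in $R$, the energy $E$ and the ratio $L/E$. Thus $L$ and $W(y)$ are also common to both systems. The periastron is the first zero of $U$ below $y_a$, and
\[
T_r=2\int_{y_p}^{y_a}\frac{n\,dy}{\sqrt U},\qquad
\Delta\varphi_r=\frac{2L}{E}\int_{y_p}^{y_a}\frac{Wn\,dy}{\sqrt U}.
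\]
Finally, $U$ tends to $(\cF/\cG)(r_+)$ as $y\to0$.

(b) It suffices to recover $r(y)$. Indeed, $r(y)$ gives $A=r^2W$. The function $U$ then gives $\cF/\cG$, since $E^2-A-L^2W$ has only isolated zeros. The relations $\cF\cG=R^4/r^4$ and $\cH/\cG=n^2W$ separate $\cF$, $\cG$ and $\cH$, and the expression for $dy/dr$ in Eq.~\eqref{nR} gives $B$. The orbit is fixed by $E$, $L$ and $r_a=r(y_a)$.

Equation~\eqref{nR} implies $R^2n=r^4\cH\sqrt{B/A}\;dy/dr$. If $A=\cH^2B$, this integrates to
\begin{equation}
\frac1{r^3}=3\int_y^\infty\frac{dy}{R^2n}.
\end{equation}
If instead $\cF/\cG$ is a known function of $y$, in particular if it equals $1$, then Eq.~\eqref{geo} gives
\begin{equation}
r^2=\frac{E^2}{W}\Big(1-\frac{\cG}{\cF}\,U\Big)-L^2.\label{rlum}
\end{equation}

(c) Apply (a) to both pairs of orbits. By Eq.~\eqref{geo},
\[
E_1^2U_1-E_2^2U_2=\frac{\cF}{\cG}\,\big[E_1^2-E_2^2-(L_1^2-L_2^2)W\big].
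\]
The bracket is analytic. It does not vanish identically, because $W$ is not constant and $(E_1,L_1)\ne(E_2,L_2)$. This determines $\cF/\cG$ as a function of $y$, and Eq.~\eqref{rlum} applies.
\end{proof}

\begin{corollary}\label{cor}
(i) In the square-root model with $\peff>-m^2/(9\pi)$, one line of any rational orbit determines $m$, $\peff$ and the orbit.

(ii) If $\peff\ne0$, such a system shares no line with any system in a theory with $G_4=G_4(\phi)$ and $G_5=0$. In particular, it shares none with a Schwarzschild system of any mass.

(iii) Among admissible hairy solutions of all shift- and reflection-symmetric theories, one line determines the exterior metric. If $\cF\not\equiv\cG$, it also determines $G_2(X)$ and $G_4(X)$ on the exterior range of $X$, up to a constant rescaling of $\phi$.
\end{corollary}

\begin{proof}
Part (i) and the first claim of (iii) follow from Theorem~\ref{thm}(b) with Eqs.~\eqref{BCL} and~\eqref{refl}. The theories in (ii) have $\cF=\cG$, whereas Eq.~\eqref{BCL} gives the horizon value $1+2P/r_+^2\ne1$; now use Theorem~\ref{thm}(a).

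In (iii), the relation $G_4=\cF/(16\pi)$ and the last of Eqs.~\eqref{refl} give $G_4$ and $G_2$ as functions of $r$. Equation~\eqref{FGH} implies $(\cF-\cG)\,\partial_r\ln(-X)=2\,\partial_r\cF$. Since $\cF-\cG$ has isolated zeros, this fixes $X(r)$ up to a positive constant factor.
\end{proof}

\paragraph{Explicit inversion for the square-root model.}
For the metric~\eqref{BCL}, three orders in $1/\nu$ suffice and no analytic continuation is needed. Define at apastron
\[
Y_4=Y'''',\quad \tau_1=\omega t',\quad \tau_3=\omega t''',\quad
\mu=\Big(\ln\frac{t'}{\Xi}\Big)'',\quad N=\frac{\omega^2s^2n^2}{\tau_1},
\]
and set $\sigma=1/(\nu s)$ and $\hat k=k-\tau_1$. Up to a constant, the logarithm of the integrand in Eq.~\eqref{lap} is
\[
-\frac{\varphi^2}{2\sigma}-i\hat k\varphi+\frac{Y_4\varphi^4}{24s\sigma}
+\frac{i\tau_3\varphi^3}{6}+\frac{\mu\varphi^2}{2}-i\sigma N\varphi+\cdots.
\]
The first two terms define a Gaussian with mean $-i\sigma\hat k$ and variance $\sigma$. We expand the logarithm of the integral in connected graphs. Consider a graph with $p$ factors of $\hat k$ and $l$ loops, whose vertices together carry $o$ powers of $\epsilon$ beyond those of $Y/\epsilon$. It is of order $\sigma^{p-1+l+o}$. Since $Y$ is even, only single vertices contribute to the coefficients displayed below. For fixed $k$,
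\begin{align}
\ln|I_{\ell k}|={}&\Gamma_\ell-\frac\sigma2\hat k^2
+\sigma^2\Big[\Big(\frac{\tau_3}2-N\Big)\hat k-\Big(\frac{Y_4}{4s}+\frac\mu2\Big)\hat k^2\Big]\nonumber\\
&+\sigma^3\Big[\frac{Y_4}{24s}\hat k^4-\frac{\tau_3}6\hat k^3+\Pi(\hat k)\Big]+O(\nu^{-4}).\label{cum}
\end{align}
Here $\Gamma_\ell$ cancels from the ratios and $\Pi$ is a polynomial of degree at most two. The first order gives $s$ and $\tau_1$. The third order gives $Y_4$ and $\tau_3$. The second order then gives $\mu$ and $N$, and hence $n$ at apastron.

Let $\rho$, $\rho_n$ and $\rho_R$ be the $y$-derivatives of $\ln r$, $\ln n$ and $\ln R$ at apastron. In this model $t'=En^2/L$, so the data give
\begin{equation}
\rho_n=-\frac{\tau_3}{2s\tau_1},\qquad \rho_R=\frac\mu s+\frac32\rho_n.
\end{equation}
On the other hand, Eqs.~\eqref{nR} and~\eqref{BCL}, with $r\,\partial_rf=(1+\cF)/2-f$, give
\begin{equation}
\rho^2=\frac f\cF,\qquad \rho_R=\rho\,\frac{1+\cF}{2\cF}>0,\qquad
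\rho_n=\frac32\rho-\frac{\rho_R}{2\rho^2}.\label{cubic}
\end{equation}
At fixed $\rho_R$, the last expression increases from $-\infty$ to $\infty$ for $\rho>0$. It therefore fixes $\rho$ uniquely. The apastron values and the black-hole parameters follow:
\begin{gather}
\cF=\frac{\rho}{2\rho_R-\rho},\qquad f=\rho^2\cF,\qquad r_a=n\sqrt f,\nonumber\\
\peff=\frac{r_a^2(\cF-1)}{16\pi},\qquad m=\frac{r_a}4\,(3-2f-\cF).\label{inv}
\end{gather}
Moreover, $\cF-1$ has the sign of $\rho-\rho_R$. The same monotonicity then yields a dimensionless null test,
\begin{equation}
{\rm sgn}\,\peff={\rm sgn}\big(1+2\rho_n\rho_R-3\rho_R^2\big).\label{null}
\end{equation}

\paragraph{Finitely many multipoles and stability.}
Fix a label, with rational parameter $q_0$, and a line number $j\ne0$ in Eq.~\eqref{lines}. Let $\mathcal B_{\ell k}=\cP_{\ell k}/\sum_{k_1}\cP_{\ell k_1}$ be the fraction of the axial power of this line at multipole $\ell$ that is carried by $k$. We set it to zero if the sum vanishes.

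\begin{proposition}\label{prop:stab}
Let $\mathcal C$ be a compact set of parameters $\vartheta=(m,P,r_p,r_a)$ of admissible square-root systems with $q=q_0$. There are $\ell_*<\infty$ and $C,\delta>0$ such that, for all $\vartheta,\tilde\vartheta\in\mathcal C$,
\begin{equation}
|\vartheta-\tilde\vartheta|\le C\Big(|\omega-\tilde\omega|
+\sum_{\ell\le\ell_*}\sum_k|\mathcal B_{\ell k}-\tilde{\mathcal B}_{\ell k}|\Big)^\delta.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal U\subset\mathbb R^4$ be the open set of parameters of admissible backgrounds with an orbit, rational or not. In the variable $\xi$ of Eq.~\eqref{D}, the orbit is analytic in $\vartheta$ on a fixed interval. Hence $q$ and $\omega=2\pi j/(zT_r)$ are analytic on $\mathcal U$.

In the coordinate $r$, Eq.~\eqref{hom} has rational coefficients and a regular singular point at $r_+$, with distinct imaginary exponents. Its ingoing Frobenius solution is thus analytic in $\vartheta$. Define $I_{\ell k}$ on all of $\mathcal U$ with this solution, integrating from periastron to periastron. Then $Q_{\ell k}=c_{\ell k}^2|I_{\ell k}|^2$ and $Q_\ell=\sum_kQ_{\ell k}$ are real analytic, where $k$ runs over the fixed residue class with $|k|\le\ell$.

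Consider the analytic functions
\[
q-q_0,\qquad \tilde q-q_0,\qquad \omega-\tilde\omega,\qquad
Q_{\ell k}\tilde Q_\ell-\tilde Q_{\ell k}Q_\ell
\]
on $\mathcal U\times\mathcal U$. By Corollary~\ref{cor}(i), their common zeros lie on the diagonal. Choose a finite union $\mathcal C_1\subset\mathcal U$ of closed balls containing $\mathcal C$. The ring of germs of analytic functions on a compact semianalytic set is Noetherian~\cite{Frisch}. Hence finitely many of the listed functions already have the same common zeros in $\mathcal C_1\times\mathcal C_1$.

Let $\Phi$ be the sum of their squares. The analytic function $|\vartheta-\tilde\vartheta|^2$ vanishes wherever $\Phi$ does on this compact semianalytic set. By the \L ojasiewicz inequality~\cite[Thm.~6.4]{BM}, it is bounded there by a constant times a positive power of $\Phi$. On $\mathcal C\times\mathcal C$ the first two listed functions vanish, and the last equals $Q_\ell\tilde Q_\ell(\mathcal B_{\ell k}-\tilde{\mathcal B}_{\ell k})$. Each $Q_\ell$ is bounded on $\mathcal C$, which proves the claim.
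\end{proof}

\section{Summary}\label{sec:sum}

For the square-root Horndeski black hole, the outward trend found numerically in Ref.~\cite{Gao} holds at fixed eccentricity for every rational orbit and over the whole black-hole range of $\peff$. The accompanying change of the line frequencies is exactly degenerate with a change of mass in the Schwarzschild metric.

The distribution of power within a line removes this degeneracy. One line of one rational orbit determines $m$, $\peff$ and the orbit, with the black-hole parameters given explicitly by Eq.~\eqref{inv}. No knowledge of the secondary mass, the distance, the phases or the inspiral is required. The same data determine an admissible exterior metric, including the region inside periastron, when $G_2(X)$ and $G_4(X)$ are unknown functions. Two orbits do so in general Horndeski gravity.

These are identifiability results, and we make no detectability forecast. The data are multipoles referred to the orbital plane, whereas a single detector sees one superposition of them, and high multipoles are weak. The constants in Proposition~\ref{prop:stab} are not explicit. Analyticity is needed to reach $r>r_a$, since the ratios~\eqref{ratio} do not involve that region.

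The calculation is linear in $m'$ and uses only the axial sector. It is independent of the even-parity instability near the horizon of the square-root solution and of generic reflection-symmetric hairy solutions~\cite{MTT}, and it does not remove that instability. Theorem~\ref{thm} applies equally to admissible backgrounds that are free of it. Extensions to rotating black holes and to data from a single direction remain open.

\end{document}
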